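# A one-term proof of the Ben Porat–Golse operator inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Porat and Golse proved an operator inequality for quantum Klimontovich solutions. It contains Pickl's Gronwall estimate for the mean-field limit with Coulomb-type potentials. Their proof splits the interaction into four terms and estimates each separately; Pickl's uses three. We show that no splitting is needed. The whole interaction operator is the skew-adjoint part of a single sum, and expanding one square bounds that sum. The argument uses no permutation symmetry, weights, pseudo-inverse or second quantization. It gives the full theorem, with $6L(\,\cdot\,+2/N)$ improved to $2L(\,\cdot\,+1/N)$.

## 1. The theorem and its earlier proofs

### Setting

Let $V\in L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$ be real and even. We work on the full space $\mathfrak H_N=L^2(\mathbb R^{3N})$, with inner products linear in the second argument. A one-particle operator $A$ acting on the variable $x_j$ is written $A_j$. Put $V_{jk}=V(x_j-x_k)$ for $j\ne k$, and $V_{jj}=0$. Let

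$$
K=-\tfrac12\hbar^2\Delta,\qquad H_N=\sum_jK_j+\frac1N\sum_{j<k}V_{jk},\qquad U(t)=e^{-itH_N/\hbar}.
$$

By Kato's theorem ([7]; [12, Theorem X.16]), each $V_{jk}$ is defined on $H^2(\mathbb R^{3N})$, and $H_N$ is self-adjoint on that domain.

As in [1], let $\psi\in C(\mathbb R;H^2(\mathbb R^3))$, with $\|\psi(t)\|_2=1$, solve the Hartree equation

$$
i\hbar\,\partial_t\psi=(K+v)\psi,\qquad v=V*|\psi|^2 .
$$

We often omit the argument $t$. Define

$$
p=|\psi\rangle\langle\psi|,\qquad q=1-p,\qquad \Pi=\frac1N\sum_jq_j,
$$

$$
\ell=\big\|V^2*|\psi|^2\big\|_\infty^{1/2},\qquad L=2\max(1,C_S)\,\|V\|_{L^2+L^\infty}\|\psi\|_{H^2},
$$

where $C_S$ is the norm of the embedding $H^2(\mathbb R^3)\subset L^\infty(\mathbb R^3)$. In [1], $p$ and $q$ are called $R$ and $P$.

The quantum Klimontovich solution of Golse and Paul [5] and its Hartree counterpart are the maps

$$
\mathcal M(t)(A)=U(t)^*\Big(\frac1N\sum_jA_j\Big)U(t),\qquad \mathcal R(t)(A)=\langle\psi(t),A\psi(t)\rangle\, I_{\mathfrak H_N}.
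$$

In particular, $\mathcal M(q)=U^*\Pi U$. Let $E_\omega$ be multiplication by $e^{i\omega\cdot x}$, and let $\hat f(\omega)=\int e^{-i\omega\cdot x}f(x)\,dx$. The interaction operator is the weak integral

$$
\mathcal C(V,\Lambda_1,\Lambda_2)(A)=\int\hat V(\omega)\Big(\Lambda_1(E_\omega^*)\Lambda_2(E_\omega A)-\Lambda_2(AE_\omega)\Lambda_1(E_\omega^*)\Big)\frac{d\omega}{(2\pi)^3}. \tag{1}
$$

**Theorem A** (Ben Porat–Golse [1, Theorem 4.1]). *Suppose that $V\in L^2+\mathcal FL^1$, and put $\mathcal C(t)=\mathcal C(V,\mathcal M(t)-\mathcal R(t),\mathcal M(t))(p(t))$. Then $\mathcal C(t)$ is skew-adjoint, and*

$$
i\hbar\,\partial_t\big(\mathcal M(t)(q(t))\big)=\mathcal C(t),\qquad \pm i\,\mathcal C(t)\le 6L(t)\Big(\mathcal M(t)(q(t))+\frac2N\Big).
$$

In [1], skew-adjointness is stated with the argument $q$ in place of $p$. This only changes the sign, because the integrand vanishes for $A=1$.

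### What we prove

**Theorem 1.** *Let $V\in L^2+L^\infty$ be real and even. The operator*

$$
B=\frac1{N^2}\sum_{j,k=1}^N\,[\,V_{jk}-v_j,\;p_j\,]
$$

*extends to a bounded skew-adjoint operator on $\mathfrak H_N$, and the following hold.*

* **(a)** $\pm iB\le 4\ell\,(\Pi+\tfrac1N)\le 2L\,(\Pi+\tfrac1N)$.
* **(b)** *$U^*\Pi U$ is strongly $C^1$ in $t$, and $i\hbar\,\partial_t(U^*\Pi U)=U^*BU$.*
* **(c)** *If $V\in L^2+\mathcal FL^1$, the integral defining $\mathcal C(t)$ converges and equals $U^*BU$.*

Conjugating (a) by $U$ and using (b) and (c) gives Theorem A with smaller constants. Sections 4 and 5 also reprove the two accompanying results of [1]: the well-definedness of (1), and the mean-field convergence rate. No result of [1] or [5] is used.

### Earlier proofs

Pickl [10, Lemma 3.2] introduced $\alpha=\langle\Psi,\Pi\Psi\rangle$. For symmetric unit vectors $\Psi$ and $1/r+1/s=1$, he proved

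$$
|\langle\Psi,B\Psi\rangle|\le10\,\|V\|_{2r}\|\psi\|_{2s}\,(\alpha+1/N).
$$

He inserts $1=p+q$ for both particles on both sides of the potential. Three terms survive, containing one, two and three factors $q$. Each gets its own estimate, and the second uses the weights $\Pi^{\pm1/2}$. Knowles and Pickl [8] extend this with a calculus of weights and shifts. The proof in [1] has four terms, a pseudo-inverse of $\Pi$, and a lemma that passes from symmetric density operators to all of $\mathfrak H_N$.

The inverse weight can be avoided by another device of Pickl's [11], stated as a lemma in [2, Section 4]. In the term with two factors $q$, one uses symmetry to average over the second particle. One then applies Cauchy–Schwarz and treats the diagonal and off-diagonal parts separately. Combined with [10], this is the simplest earlier argument I know. It still needs separate estimates for the other two terms. (With coupling $1/(N-1)$, as in [9], the term with one $q$ disappears.)

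Second-quantized arguments, from Rodnianski–Schlein [13] to the recent work [4], also estimate the terms one at a time. The relative entropy method of [6] assumes $V\in W^{1,\infty}$ and faithful one-particle states, so it does not cover Theorem A.

### What is new

The counting operator $\Pi$ is Pickl's. So are the mean-field and exchange cancellations, and the idea of commuting projections across an expanded square.

The new point is that the *entire* operator $B$, including its $1/N$ correction, comes from one sum $\sum_{j,k}q_jq_kT_{jk}$. The bound on this sum uses only two facts: $T_{jk}$ is bounded, and it acts on particles $j$ and $k$ alone. One estimate therefore replaces all the earlier ones, and it applies directly to every vector of $\mathfrak H_N$.

| Proof | Terms estimated separately | Inverse of $\Pi$ | Symmetric states |
|---|---|---|---|
| Ben Porat–Golse [1] | 4 | yes | used, then removed by a lemma |
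| Pickl [10] | 3 | yes | assumed |
| [10] with the averaging of [11] | 3 | no | assumed |
| Section 2 | 1 | no | not used |

Since $\ell\le\|V\|_{2r}\|\psi\|_{2s}$, part (a) also lowers Pickl's constant from 10 to 4.

## 2. The inequality: proof of (a)

**Boundedness.** Let $j\neq k$. Integrating first in $x_j$ gives

$$
\big\|f(x_j-x_k)\,(|\phi\rangle\langle\chi|)_j\big\|\le\|\chi\|_2\,\sup_y\|f(\cdot-y)\phi\|_2\le\|\chi\|_2\,\|f\|_{L^2+L^\infty}\max(\|\phi\|_2,\|\phi\|_\infty). \tag{2}
$$

For $f=V$ and $\phi=\chi=\psi$, this yields $\|V_{jk}p_j\|\le\ell\le L/2$. Also $\|v\|_\infty\le\ell$, by Cauchy–Schwarz.

For all $j,k$, including $j=k$, set

$$
T_{jk}=(V_{jk}-v_j)\,p_j .
$$

Then $\|T_{jk}\|\le2\ell$, and $T_{jk}$ commutes with $q_n$ whenever $n\notin\{j,k\}$. The operator $B=N^{-2}\sum_{j,k}(T_{jk}-T_{jk}^*)$ is bounded and skew-adjoint.

**The identity.** For $j\ne k$, the definition of $v$ gives $p_kv_j=p_kV_{jk}p_k$. Hence $p_kT_{jk}=p_kV_{jk}p_jq_k$. Since $1-q_jq_k=p_j+q_jp_k$ and $q_jp_j=0$, we obtain

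$$
\sum_{j,k}(1-q_jq_k)T_{jk}=\sum_{j,k}p_j(V_{jk}-v_j)p_j+\sum_{j\ne k}q_jp_kV_{jk}p_jq_k .
$$

Both sums on the right are self-adjoint; in the second, taking the adjoint exchanges $j$ and $k$. They therefore contribute nothing to $B$. For every $\Psi\in\mathfrak H_N$,

$$
\langle\Psi,B\Psi\rangle=\frac{2i}{N^2}\,\operatorname{Im}\sum_j\Big\langle q_j\Psi,\ \sum_kq_kT_{jk}\Psi\Big\rangle. \tag{3}
$$

**The estimate.** Let $\|\Psi\|=1$ and $\alpha=\langle\Psi,\Pi\Psi\rangle=\frac1N\sum_n\|q_n\Psi\|^2$. For each $j$,

$$
\Big\|\sum_kq_kT_{jk}\Psi\Big\|^2=\sum_{k,n}\langle q_nT_{jk}\Psi,\;q_kT_{jn}\Psi\rangle\le\sum_{k,n}\|q_nT_{jk}\Psi\|^2\le4\ell^2N\,(N\alpha+2). \tag{4}
$$

The equality uses $q_kq_n=q_nq_k$, and the first inequality is Cauchy–Schwarz. For the last inequality, fix $k$. If $n\notin\{j,k\}$, then $\|q_nT_{jk}\Psi\|=\|T_{jk}q_n\Psi\|\le2\ell\|q_n\Psi\|$. For the at most two remaining values of $n$, the norm is at most $2\ell$.

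Insert (4) and $\sum_j\|q_j\Psi\|\le N\sqrt\alpha$ into (3):

$$
|\langle\Psi,B\Psi\rangle|\le4\ell\sqrt{\alpha\,(\alpha+2/N)}\le4\ell\,(\alpha+1/N).
$$

The unit vector $\Psi$ was arbitrary, so this proves (a). ∎

## 3. The evolution equation: proof of (b)

The map $t\mapsto\psi(t)$ is continuous into $H^2\subset L^2\cap L^\infty$. So $v$ is continuous into $L^\infty$, and by (2) the operator $B(t)$ is norm-continuous. The Hartree equation gives $\psi\in C^1(\mathbb R;L^2)$. Hence $p$ is $C^1$ in operator norm, with $i\hbar\,\partial_tp=[K+v,p]$ on $H^2$.

The domain $H^2(\mathbb R^{3N})$ of $H_N$ is preserved by $U(t)$. It is also preserved by $p_j(t)$, because $\psi(t)\in H^2$. For $\Psi$ in this domain, the product rule gives

$$
i\hbar\,\partial_t(U^*q_jU\Psi)=U^*[H_N-K_j-v_j,\;p_j]\,U\Psi=U^*\,\frac1N\sum_k[V_{jk}-v_j,\;p_j]\,U\Psi .
$$

The second equality holds because the terms not involving $x_j$ commute with $p_j$. Average over $j$ and integrate in time:

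$$
U(t)^*\Pi(t)U(t)\Psi=\Pi(0)\Psi+\frac1{i\hbar}\int_0^tU(s)^*B(s)U(s)\Psi\,ds .
$$

Both sides are bounded linear functions of $\Psi$, so the formula holds on all of $\mathfrak H_N$ by density. The integrand is continuous in $s$, which proves (b). ∎

## 4. The Fourier formula: proof of (c)

It remains to check that (1) is the Fourier representation of $U^*BU$. Let $V\in L^2+\mathcal FL^1$, so that $\hat V\in L^2+L^1$.

First let $p=|\phi\rangle\langle\phi|$ for any normalized $\phi\in L^2\cap L^\infty$. Multiplying out, the integrand of $\mathcal C(V,\mathcal M,\mathcal M)(p)$ is $\hat V(\omega)\,U^*S(\omega)U$, where

$$
S(\omega)=\frac1{N^2}\sum_{j\ne k}\big[e^{i\omega\cdot(x_j-x_k)},\,p_j\big].
$$

The terms with $j=k$ are absent because $[1,p_j]=0$.

Fix $j\neq k$ and unit vectors $\Phi,\Psi\in\mathfrak H_N$. In the integrable function $\overline\Phi\,p_j\Psi$, replace the variable $x_j$ by $z=x_j-x_k$ and integrate out all the other variables. This gives a function $F(z)$ with $\|F\|_1\le1$. By (2) and Fubini's theorem,

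$$
\langle\Phi,f(x_j-x_k)\,p_j\Psi\rangle=\int fF\,dz\qquad\text{for all }f\in L^2+L^\infty .
$$

By (2) and $L^2$ duality, $\|F\|_2\le\max(1,\|\phi\|_\infty)$. Therefore the function

$$
\omega\mapsto\langle\Phi,e^{i\omega\cdot(x_j-x_k)}p_j\Psi\rangle=\hat F(-\omega)
$$

belongs to $L^2\cap L^\infty$. By taking adjoints and summing, so does every matrix element of $S(\omega)$. Parseval's formula gives

$$
\int\hat V(\omega)\hat F(-\omega)\frac{d\omega}{(2\pi)^3}=\int VF\,dz=\langle\Phi,V_{jk}p_j\Psi\rangle .
$$

The integral converges absolutely, with a bound independent of the unit vectors $\Phi,\Psi$. So it also converges ultraweakly, that is, when tested against trace-class operators. Subtracting the adjoint identity and using $\overline{\hat V(\omega)}=\hat V(-\omega)$, we get

$$
\mathcal C(V,\mathcal M(t),\mathcal M(t))(p)=U(t)^*\Big(\frac1{N^2}\sum_{j,k}[V_{jk},p_j]\Big)U(t). \tag{5}
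$$

For fixed $\phi$, the right side has constant norm and is strongly continuous in $t$, hence ultraweakly continuous. Together with the $L^2\cap L^\infty$ property of $S$, this is [1, Theorem 3.1]. The normalization of $\phi$ is removed by homogeneity.

Now take $\phi=\psi(t)$ and put $\rho=|\psi|^2\in L^1\cap L^2$. Then $\mathcal R(E_\omega^*)=\hat\rho(\omega)I$, and $\hat V\hat\rho=\hat v$ is integrable. Fourier inversion gives

$$
\mathcal C(V,\mathcal R,\mathcal M)(p)=\int\hat v(\omega)\,\mathcal M([E_\omega,p])\frac{d\omega}{(2\pi)^3}=U^*\Big(\frac1N\sum_j[v_j,p_j]\Big)U .
$$

Subtracting this from (5) yields $\mathcal C(t)=U^*BU$. This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 5. The mean-field limit

**Corollary 2.** *Let $\Psi(t)=U(t)\,\psi(0)^{\otimes N}$, and let $F_{N:m}(t)$ be its $m$-particle reduced density operator. For $t\ge0$ and $1\le m\le N$,*

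$$
\big\|F_{N:m}(t)-p(t)^{\otimes m}\big\|_1\le2\sqrt{\frac mN}\,\exp\Big(\frac1\hbar\int_0^tL(s)\,ds\Big).
$$

This implies [1, Corollary 4.2], which has prefactor $4$ and $3/\hbar$ in the exponent.

*Proof.* Put $\alpha(t)=\langle\Psi(t),\Pi(t)\Psi(t)\rangle$, so that $\alpha(0)=0$. Parts (a) and (b) give $\hbar|\dot\alpha|\le2L(\alpha+1/N)$. By Gronwall's lemma,

$$
\alpha(t)\le\frac1N\exp\Big(\frac2\hbar\int_0^tL(s)\,ds\Big).
$$

We finish with the standard fidelity bound on the trace distance (cf. [3]). Write $p_1\cdots p_m\Psi=c\,\Phi$, where $c\ge0$ and $\Phi=\psi^{\otimes m}\otimes\chi$ is a unit vector. Then $\langle\Phi,\Psi\rangle=c$.

The $p_j$ are commuting projections, so $1-p_1\cdots p_m\le q_1+\dots+q_m$. Since this particular $\Psi$ is symmetric, it follows that $1-c^2\le m\alpha$.

The operator $|\Psi\rangle\langle\Psi|-|\Phi\rangle\langle\Phi|$ has rank at most two, with eigenvalues $\pm\sqrt{1-c^2}$. Its partial trace over the last $N-m$ particles is $F_{N:m}-p^{\otimes m}$. Partial traces do not increase the trace norm, so

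$$
\|F_{N:m}-p^{\otimes m}\|_1\le2\sqrt{1-c^2}\le2\sqrt{m\alpha}. \qquad ∎
$$

**Remark (relation to Pickl's three terms).** Separating the diagonal of the sum in (3), and inserting $1=p_k+q_k$ on the right, would give

$$
\sum_{j,k}q_jq_kT_{jk}=-\sum_jq_jv_jp_j+\sum_{j\ne k}q_jq_kV_{jk}p_jp_k+\sum_{j\ne k}q_jq_k(V_{jk}-v_j)p_jq_k .
$$

These are the three types of term estimated separately in [10]. Estimate (4) never uses what stands to the right of the potential, apart from boundedness, nor whether $j=k$. That is why this decomposition can be dropped.
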